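\documentclass{article}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath,amsthm}

\newcommand{\para}{\paragraph}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Deterministic Permuting without Bank Conflicts on GPUs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of permuting $n$ items with $w$ processors and $w$ memory banks, when no bank may be accessed twice in the same step. Afshani and Sitchinava gave a randomized algorithm that takes $O(m\log\log\log_m w)$ expected time, provided that $m=n/w$ is at least a suitable power of $\log w$.

We give a short, self-contained proof of a stronger result: permuting takes $O(m+\log w)$ time deterministically, for all $m$ and $w$. This is optimal when $m=\Omega(\log w)$. The algorithm consists of two passes of counting sort, a transposition and $m$ delivery steps. The same counting sort also improves their bound for $w$-way partitioning.
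\end{abstract}

\bigskip
\centerline{{\bf Keywords}: GPU, bank conflicts, permutation, deterministic routing, integer sorting.}

\section{Introduction}

The shared memory of a Graphics Processing Unit (GPU) is divided into $w$ \emph{banks} and is accessed by $w$ threads running in lockstep. Simultaneous requests to one bank cause a \emph{bank conflict} and are served one after another. As a result, even moving items to known addresses is a nontrivial task: the threads have to agree on who uses which bank at what time.

\para{Model of Computation.}
We use Nakano's Discrete Memory Machine~\cite{nakano} in the form adopted by Afshani and Sitchinava~\cite{AS}. The input is a $w\times m$ matrix $\M$ of $n=wm$ items. Each row is a bank and has its own processor. In one step, a row can perform a constant number of word operations, including arithmetic on $O(\log n)$-bit integers, and send one message of $O(1)$ words. Algorithms must obey the \emph{Conflict Avoidance Condition} (CAC): no row receives two messages in the same step. Our algorithms use $O(m)$ words per row. The length of each phase depends only on $w$ and $m$, and rows that finish early wait.

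We write $[k]=\{0,\dots,k-1\}$ and count everything from zero. Location $b$ of row $a$ has \emph{position} $am+b$, so positions follow row-major order.

\para{Problems of interest.}
We consider two ways of specifying where the items should go.

$\bullet$ \textit{Permutation}: Every pair $(i,j)\in[w]\times[m]$ is the label of exactly one item, which must be moved to location $j$ of row $i$.

$\bullet$ \textit{Partition}: Every $i\in[w]$ is the label of exactly $m$ items, which must be moved to row $i$ in any order.

\para{Prior work.}
A permutation that is known in advance can be performed in $O(m)$ time with a precomputed edge coloring~\cite{nakano}. For matrix transposition, Catanzaro et al.~\cite{CKG} give an explicit schedule.

For permutations that are part of the input, Afshani and Sitchinava~\cite[Theorem~4]{AS} obtain $O(m\log\log\log_m w)$ expected time using $w+O(m\log\log\log_m w)$ random words. They assume $m=\Omega(\log^c w)$ for a sufficiently large constant $c$; in particular, their analysis needs $\sqrt m>3\log w$. Their algorithm repeatedly colors the items with a highly independent hash function, and a tailored concentration bound controls how many remain undelivered. The remaining items are compacted by a second randomized procedure and passed to a recursive partitioning algorithm, which takes $O(m\log_m^3 w)$ time on a $w\times m$ matrix. The same paper gives a separate $O(m\log n)$ bound for comparison sorting, which we neither use nor revisit.

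Similar questions arise in message-passing models. Bader, Helman and J\'aJ\'a~\cite{BHJ} give a deterministic two-phase routing scheme that is optimal when $m>w^2$, and apply it to integer sorting. Lenzen~\cite{lenzen} routes in a constant number of rounds on the congested clique, which corresponds to $m=w$, by working in groups of $\sqrt w$ nodes. In the low-bandwidth model, Gupta, Suomela and Vahidi~\cite[Section~3.3]{GSV} redistribute data online by sorting it and then delivering it. Their sort simulates a sorting network and takes $O(m\log n)$ rounds.

\para{Our Contributions.}
We prove two deterministic worst-case bounds.

$\bullet$ \textit{Permutation}: $O(m+\log w)$ time for all $m$ and $w$ (Theorem~\ref{thm:perm}). Throughout the range of~\cite[Theorem~4]{AS} this is $O(m)$ time with no random words, so that theorem follows in full.

$\bullet$ \textit{Partition}: $O((m+\log w)\lceil\log_m w\rceil)$ time (Corollary~\ref{cor:part}). For $w\ge m\ge2$ this is $O(m\log_m^2 w)$, and it is $O(m\log_m w)$ if also $m=\Omega(\log w)$.

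Several ingredients are known, and we prove them as well since each takes only a few lines. Lemma~\ref{lem:wide} is a version of the scheme of~\cite{BHJ}, and Lemma~\ref{lem:convert} is the layout conversion of~\cite{CKG}. Ranking by counts and prefix sums is standard in parallel radix sort, and we collect the counts within a group as in~\cite{lenzen}. Gathering equal keys locally before scattering them is how Satish et al.~\cite{SHG} coalesce writes to global memory. Our last phase is the color-by-color delivery of~\cite{AS} with the hash function removed. What we add is the observation that such local gathering makes counting sort free of bank conflicts for arbitrarily large $w$, and that two passes of this sort suffice for permuting.

\section{Integer Sorting and Partitioning}

We first route messages among a small number $g$ of consecutive rows, which we number by $[g]$. If every row has at most $b$ messages for each row, then $O(gb)$ time suffices. Each row buckets its messages by receiver. Then in round $t\in[g]$, which lasts $b$ steps, row $x$ sends to row $(x+t)\bmod g$. This respects CAC, and we call it an \emph{exchange}.

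Unevenly distributed messages can be delivered with two exchanges:
\begin{enumerate}
\item Each row bucket-sorts its messages by destination and sends the $p$-th message in this order to row $p\bmod g$.
\item Each row forwards the messages it received to their destinations.
\end{enumerate}

\begin{lemma}\label{lem:wide}
If each of the $g$ rows is the source of at most $h$ messages and the destination of at most $h$ messages, then these two steps take $O(h+g^2)$ time and involve no other rows.
\end{lemma}
\begin{proof}
Step 1 is an exchange with $b=\lceil h/g\rceil$. Fix a destination $y$, and let $h_x$ be the number of messages for $y$ that start in row $x$. They are consecutive in the sorted order, so any one row receives at most $\lceil h_x/g\rceil$ of them. After step 1, each row therefore holds at most $\sum_x\lceil h_x/g\rceil\le h/g+g$ messages for $y$. Hence step 2 is an exchange with $b=\lceil h/g\rceil+g$.
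\end{proof}

For the rest of the paper, let $s=\lceil\sqrt m\,\rceil$. If $w<s$, then Lemma~\ref{lem:wide} with $g=w$ and $h=m$ already solves both of our problems in $O(m)$ time. For taller matrices we use the following counting sort. Its idea is that items with at most $m$ consecutive target positions all belong in different columns, so a row that holds them can send them out column by column.

\begin{lemma}\label{lem:sort}
Suppose that $w\ge s$ and every item has a key in $[s]$. Then $\M$ can be stably sorted by key, in row-major order, in $O(m+\log w)$ time.
\end{lemma}
\begin{proof}
Divide the rows into $\lfloor w/s\rfloor$ \emph{groups} of $s$ consecutive rows, adding the leftover rows to the last group. A group has $g$ rows with $s\le g<2s$, so $g^2=O(m)$. The \emph{rank} $r\in[n]$ of an item is its position in the stably sorted matrix. Thus the item must reach location $r\bmod m$ of row $\lfloor r/m\rfloor$.

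\para{Ranking.}
Let $c(k,a)$ be the number of items with key $k$ in row $a$. List these counts in lexicographic order of $(k,a)$, and let $P(k,a)$ be the sum of those that precede $c(k,a)$. From left to right, the items with key $k$ in row $a$ have ranks $P(k,a),P(k,a)+1,\dots$, so it is enough to compute $P$.

Each row $a$ counts its keys and, in one exchange, sends $c(k,a)$ to the $k$-th row of its group, for every $k\in[s]$. The list is now split into at most $w$ contiguous segments, one for each pair of a key and a group, and different rows hold different segments. Each holder adds up its segment. We compute the prefix sums of these totals by doubling: in round $t=0,\dots,\lceil\log_2 w\rceil-1$, the holder of the $u$-th segment sends its current sum to the holder of the $(u+2^t)$-th, if there is one, which adds it to its own. The receivers in a round are distinct, so CAC holds. Each holder can now compute $P$ on its segment, and a second exchange returns $P(k,a)$ to row $a$. This phase takes $O(m+\log w)$ time.

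\para{Bundling.}
Consider a group of $g$ rows. Since its rows are consecutive, the ranks of its items with key $k$ form an interval $I_k$, possibly empty. The $k$-th row of the group knows $I_k$, and one exchange makes all $s$ intervals known to the whole group. Cut each $I_k$ from the left into pieces of length $m$, the last possibly shorter, and call the items of one piece a \emph{bundle}. The group holds $gm$ items, so its number of bundles is
\[
 \sum_{k\in[s]}\left\lceil\frac{|I_k|}{m}\right\rceil\le g+s\le 2g .
\]
Number the bundles in order of rank. The item of rank $r\in I_k$ lies in bundle
$\sum_{k'<k}\lceil |I_{k'}|/m\rceil+\lfloor (r-\min I_k)/m\rfloor$,
which a row can evaluate in constant time after tabulating the $s$ sums. Send bundles $2x$ and $2x+1$ to the $x$-th row of the group, each item carrying its rank. By Lemma~\ref{lem:wide} with $h=2m$, all groups can do this in parallel in $O(m)$ time.

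\para{Scattering.}
Each row arranges its first bundle in a table indexed by $r\bmod m$. No two items share an entry, because their ranks lie in an interval of length at most $m$. In step $t\in[m]$, each row sends the item in entry $t$, if any, to row $\lfloor r/m\rfloor$, which stores it at location $t$ of the output. Two items sent in the same step have different ranks with the same remainder modulo $m$. Their quotients therefore differ, and CAC holds. Repeating this for the second bundles completes the sort in $O(m)$ further time.
\end{proof}

Since the sort is stable, keys in $[s^q]$ can be sorted by applying it to each of their $q$ digits in base $s$, least significant digit first.

\begin{corollary}\label{cor:part}
For $w,m\ge2$, partitioning takes $O((m+\log w)\lceil\log_m w\rceil)$ time.
\end{corollary}
\begin{proof}
We may assume $w\ge s$. As $s^2\ge m$, the labels have at most $2\lceil\log_m w\rceil$ digits in base $s$. Sorting by label puts the $m$ items with label $i$ in row $i$.
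\end{proof}

\section{A Deterministic Algorithm for Permutation}

We now turn to items with labels $(i,j)\in[w]\times[m]$. As noted after Lemma~\ref{lem:wide}, we may assume $w\ge s$.

\para{Intuition and Summary.}
Call $j$ the \emph{color} of the item labeled $(i,j)$. The $w$ items of one color are destined for different rows, so they can be delivered in a single step once they also sit in different rows. To arrange this we only need to sort by color. A color has just two digits in base $s$, however large $w$ is.

\para{Sorting.}
Sort $\M$ by color with two applications of Lemma~\ref{lem:sort}. The items of color $j$ now occupy positions $jw,\dots,jw+w-1$.

\para{Conversion.}
Send the item at position $r$ to row $r\bmod w$, which stores it at location $\lfloor r/w\rfloor$. Column $j$ now consists of the items of color $j$.

\para{Delivery.}
In step $j\in[m]$, every row sends its item in column $j$ to the row named in the item's label, which stores it at location $j$.

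\para{Correctness and Running Time.}
Sorting takes $O(m+\log w)$ time. Delivery takes $m$ steps and puts every item in its place. It respects CAC because the items sent in step $j$ have the labels $(0,j),\dots,(w-1,j)$. It remains to schedule the conversion.

\begin{lemma}\label{lem:convert}
The conversion can be performed in $O(m)$ time while respecting CAC.
\end{lemma}
\begin{proof}
Each row computes $d=\gcd(w,m)$ and $L=\operatorname{lcm}(w,m)=n/d$. The item at position $r$ is sent in step
\[
 \bigl(r+\lfloor r/L\rfloor\bigr)\bmod m .
\]
Within a row, $r$ takes $m$ consecutive values, and $\lfloor r/L\rfloor$ is constant because $m$ divides $L$. So each row sends one item per step.

Suppose the items at positions $r$ and $r'$ are sent to the same row in the same step. Then
\[
 r\equiv r' \pmod w \qquad\text{and}\qquad r+\lfloor r/L\rfloor\equiv r'+\lfloor r'/L\rfloor \pmod m .
\]
Reducing both congruences modulo $d$ gives $\lfloor r/L\rfloor\equiv\lfloor r'/L\rfloor\pmod d$. These two quotients lie in $[d]$, so they are equal. The second congruence now says $r\equiv r'\pmod m$, which together with the first gives $r\equiv r'\pmod L$. Thus $r$ and $r'$ have the same quotient and remainder on division by $L$, and $r=r'$.
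\end{proof}

This completes the proof of our main result.

\begin{theorem}\label{thm:perm}
For all $w,m\ge1$, a deterministic algorithm permutes a $w\times m$ matrix without bank conflicts in $O(m+\log w)$ worst-case time. In particular, it takes $O(m)$ time when $m=\Omega(\log w)$.
\end{theorem}

The latter bound is optimal, since reading the input takes $\Omega(m)$ steps.

\end{document}
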